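# Sharp conditions for finite measure and rectifiability of the free boundary in the A-obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the obstacle problem $\Delta_Au=f\chi_{\{u>0\}}$, $u\ge0$, for every $A$-Laplacian in Lieberman's class, with $f$ bounded between positive constants. We prove that the free boundary is rectifiable and has locally finite $\mathcal H^{n-1}$ measure if $f$ has bounded variation, or lies in $H^{1/2}$, or is square-Dini continuous. For every $p$-Laplacian, including the Laplacian, we show that the square-Dini condition is sharp, and we determine exactly which fractional Sobolev spaces suffice. For Hölder $f$, we prove that Caffarelli's dichotomy holds $\mathcal H^{n-1}$-almost everywhere, with a $C^{1,\beta}$ regular set.

## 1. Introduction

Let $n\ge2$. Let $a\in C[0,\infty)\cap C^1(0,\infty)$ be positive on $(0,\infty)$, with $a(0)=0$ and
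$$0<a_0\le \frac{ta'(t)}{a(t)}\le a_1\qquad(t>0).\tag{1}$$
Put $A(t)=\int_0^ta$. Fix $\Lambda\ge1$, put $\lambda=1/\Lambda$, and let $\lambda\le f\le\Lambda$ in an open set $\Omega\subset\mathbb R^n$.

A *solution* is a locally bounded function $u\ge0$ in $W^{1,A}_{\rm loc}(\Omega)$ that locally minimizes $\int A(|\nabla v|)+fv$ among nonnegative functions. Its free boundary is $\Gamma=\Omega\cap\partial\{u>0\}$. We write
$$V=a(|\nabla u|)\frac{\nabla u}{|\nabla u|},\qquad \rho=|V|,\qquad G=\{\rho>0\},\qquad \nu=\frac V\rho\ \text{ on }G,$$
so that $\Delta_Au=\operatorname{div}V$. A *blow-up* at $x_0\in\Gamma$ is a locally uniform limit of $V_r(x)=V(x_0+rx)/r$ along a sequence $r\to0$. Constants $c,C>0$ depend only on $n,a_0,a_1,\Lambda$ unless stated otherwise.

### Previous results

Brezis and Kinderlehrer [BK] proved that the contact set has finite perimeter for nondegenerate operators. Local finiteness of $\mathcal H^{n-1}(\Gamma)$ is due to Caffarelli [C2] for the Laplacian, and to Lee and Shahgholian [LS] for the $p$-Laplacian with $p>2$. Challal, Lyaghfouri and Rodrigues [CLR, Theorem 1.5] proved $\mathcal H^{n-1}(\Gamma\cap B_r)\le Cr^{n-1}$ for the $A$-Laplacian under two extra hypotheses:

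* **(H1)** $a(t)/t$ is monotone near $0$;
* **(H2)** $\int_{B_r}|\nabla f|\le Cr^{n-1}$.

The extension [CLRT] to $x$-dependent operators of $p$-Laplace type also assumes (H2). Recently Yu and Zheng [YZ] treated $p\ge2$ with a $C^2$ weight and a subcritical term, obtaining finite measure for at least one solution. All these results use differentiability of the data.

For linear operators with Hölder or Dini data, the local structure of $\Gamma$ is studied in [C1, Bl, AF]. That theory does not by itself bound the measure of the regular set where it accumulates at singular points. For the $p$-Laplacian with $p>2$ and $f\equiv1$, Andersson [An] proved almost everywhere $C^{1,\beta}$ regularity. Rectifiability is also known for a class of obstacles that excludes constants [FKR], and for the related quenching problem [Te].

### New results

Write
$$f=bh,\qquad \lambda\le b,h\le\Lambda,\qquad b\in BV_{\rm loc}.$$
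Either factor may be $1$.

**Theorem 1 (measure estimate).** *Let $u$ be a solution in $B_4$ with $0\in\Gamma$. Let $2\le q\le\infty$ and*
$$\sigma(t)=t^{-1/q}\sup_{|z|\le t}\|h(\cdot+z)-h\|_{L^q(B_2)}.$$
*Then for $0<t<1/2$,*
$$\big|\{x:\operatorname{dist}(x,\Gamma\cap B_1)<t\}\big|\le C\big(1+|Db|(B_2)\big)\,t\,\exp\Big(C\int_t^1\sigma(s)^2\frac{ds}s\Big).$$
*In particular, if $\int_0^1\sigma^2\,ds/s<\infty$, then $\Gamma\cap B_1$ has finite upper Minkowski content and finite $\mathcal H^{n-1}$ measure.*

Taking $h=1$ and rescaling gives
$$\mathcal H^{n-1}(\Gamma\cap B_r)\le C\big(r^{n-1}+|Df|(B_{2r})\big).$$
This special case already contains [CLR, Theorem 1.5], without (H1).

Call $f$ *admissible* if it locally has such a factorization with $\int_0^1\sigma^2ds/s<\infty$. This says that $h$ lies locally in the Besov space $B^{1/q}_{q,2}$ for some $q\in[2,\infty]$. The following are admissible:

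* $f\in BV$;
* $f$ with a modulus of continuity $\omega$ such that $\int_0^1\omega(t)^2dt/t<\infty$, in particular every Hölder or Dini continuous $f$;
* $f\in W^{s,q}$, with $0<s<1\le q<\infty$, if $sq>1$, or if $sq=1$ and $q\le2$.

For the last item, if $q>2$ then $\sigma(t)\lesssim t^{s-1/q}$. If $q\le2$, boundedness of $f$ gives $f\in H^{1/2}=B^{1/2}_{2,2}$ locally.

**Theorem 2 (rectifiability).** *If $f$ is admissible, then the whole free boundary $\Gamma$ is countably $(n-1)$-rectifiable. At $\mathcal H^{n-1}$-a.e. $x_0\in\Gamma$ outside the jump set of $b$, one of the following holds:*

* *every blow-up is one-sided, of the form $\bar f\,(x\cdot e)_+\,e$;*
* *every blow-up is two-sided, of the form $\bar f\,(x\cdot e)\,e$.*

*The unit vector $e$ is determined up to sign by $x_0$. The constant $\bar f$ lies in $[\lambda,\Lambda]$, and equals $f(x_0)$ if $f$ is continuous.*

**Theorem 3 (regularity).** *Let $f\in C^{0,\alpha}$, and let $\mathrm{Reg}$ be the set of points of $\Gamma$ at which some blow-up is one-sided. Then $\mathrm{Reg}$ is relatively open in $\Gamma$ and is a $C^{1,\beta}$ hypersurface, with $\beta=\beta(n,a_0,a_1,\Lambda,\alpha)>0$. At $\mathcal H^{n-1}$-a.e. other point of $\Gamma$, the blow-up is unique and two-sided, and $\{u=0\}$ has density zero.*

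**Theorem 4 (sharpness).** *Let $a(t)=t^{p-1}$ with $1<p<\infty$. Let $\omega:(0,1]\to(0,1]$ be nondecreasing, with $t^{-1/4}\omega(t)$ nonincreasing and $\int_0^1\omega^2dt/t=\infty$. Then on some ball of $\mathbb R^n$ there are a function $f$ with*
$$\tfrac12\le f\le2,\qquad |f(x)-f(x')|\le\omega(|x-x'|),$$
*and a solution whose free boundary is not countably $(n-1)$-rectifiable and does not have locally finite $\mathcal H^{n-1}$ measure.*

*For a suitable $\omega$, this $f$ lies in $W^{s,q}$ for all $0<s<1\le q<\infty$ such that $sq<1$, or $sq=1$ and $q>2$.*

To my knowledge, Theorem 1 for Hölder $f$ and the thresholds identified by Theorems 1, 2 and 4 are new even for the Laplacian. Theorem 3 is classical for the Laplacian and overlaps with [An] when $p>2$ and $f\equiv1$. It is new for $1<p<2$, for nonconstant $f$ when $p\neq2$, and for general $A$. We do not claim the dichotomy at every point.

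The theorems also apply to nonnegative $C^{1,\alpha}$ solutions of $\operatorname{div}(m(x)V)=F(x,u)\chi_{\{u>0\}}$, where $0<m\in C^{1,\alpha}$, $F$ is Hölder and $F(x,0)>0$. Indeed, $f=(F-\nabla m\cdot V)/m$ is then Hölder and positive near $\Gamma$. So the finite-measure conclusion of [YZ] holds for every such solution. General $x$-dependent operators, as in [CLRT], are not treated here.

**Method.** The main tool is a divergence identity in which the oscillation of $f$ is multiplied by $|D\nu|$. The positive term $\rho|D\nu|^2$, which is of Sternberg–Zumbrun type [SZ], absorbs this product and leaves an error that is *quadratic* in the oscillation. The last step in Section 5 follows the scheme of the boundary Harnack proof in [DS]. The counterexample uses the classical construction of irregular curves from lacunary series; see [Po]. Square-Dini thresholds are familiar from elliptic measure [FJK].

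## 2. Preliminaries

We use three known facts.

1. The Lewy–Stampacchia inequalities $0\le\operatorname{div}V\le f$ hold, and $\operatorname{div}V=f$ in $\{u>0\}$ [CLR, Propositions 2.1 and 2.2].
2. If $a(1)=1$ and $|\Delta_Av|\le\Lambda$, then $v$ satisfies interior $C^{1,\alpha_0}$ estimates. If also $v\ge0$, it satisfies the Harnack inequality $\sup v\le C(\inf v+1)$ on interior balls of unit size [Li].
3. If $\operatorname{div}V\in L^2_{\rm loc}$, then $V\in W^{1,2}_{\rm loc}$, with interior norm controlled by $\|\operatorname{div}V\|_{L^2}+\|V\|_{L^1}$ [CM, Theorem 2.1].

The problem is scale invariant. The function $u_r(x)=u(x_0+rx)/(r\,a^{-1}(r))$ is a solution with datum $f(x_0+r\,\cdot)$ for $a_r(t)=a(a^{-1}(r)t)/r$. The function $a_r$ satisfies (1) and $a_r(1)=1$, and the corresponding flux is $V_r$.

**Lemma 5.** *We have $u\in C^1$, $V\in W^{1,2}_{\rm loc}$, $G\subset\{u>0\}$ and $\operatorname{div}V=f\chi_G$. If $x_0\in\Gamma$ and $B_{2r}(x_0)\subset\Omega$, then*
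$$\|u_r\|_{C^{1,\alpha_0}(B_1)}+\|V_r\|_{C^{\alpha_0}(B_1)}+\|DV_r\|_{L^2(B_1)}\le C,\tag{2}$$
$$\sup_{B_1}|V_r|\ge c,\qquad |G\cap B_r(x_0)|\ge cr^n.\tag{3}$$

*Proof.* Since $u_r(0)=0$, the three facts give (2), after decreasing $\alpha_0$ if necessary. The gradient vanishes on $\{u=0\}$, so $G\subset\{u>0\}$. Since $DV=0$ a.e. on $\{V=0\}$, we get $\operatorname{div}V=f\chi_G$ and $|\{u>0\}\setminus G|=0$.

For (3), use the usual barrier. Take $y\in B_{1/4}$ with $u_r(y)>0$. The function $w(x)=\int_0^{|x-y|}a_r^{-1}(\lambda s/n)\,ds$ has flux $\lambda(x-y)/n$, whose divergence is $\lambda$. If $u_r\le w$ on $\partial B_{1/2}(y)$, comparison in $B_{1/2}(y)\cap\{u_r>0\}$ gives $u_r(y)\le0$, which is false. Hence $\sup_{B_{3/4}}u_r\ge c$. Together with $u_r(0)=0$ and (2), this gives (3). ∎

By the chain rule, $\nu$ and $\nabla u=a^{-1}(\rho)\nu$ belong to $W^{1,2}_{\rm loc}(G)$. On $G$ put
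$$\theta=\frac{|\nabla u|\,a'(|\nabla u|)}{a(|\nabla u|)}\in[a_0,a_1],\qquad \Pi=I-\nu\otimes\nu,$$
$$S=\frac{\Pi\, D^2u\,\Pi}{|\nabla u|},\qquad k=\frac{\Pi\, D^2u\,\nu}{|\nabla u|},\qquad H=\operatorname{div}\nu.$$
Then $D\nu=S+k\otimes\nu$ and $|D\nu|^2=|S|^2+|k|^2$. Also $\Pi\nabla\rho=\theta\rho k$ and $f=\operatorname{div}(\rho\nu)=\partial_\nu\rho+\rho H$. Therefore
$$\nabla\rho=\theta\rho k+(f-\rho H)\nu.\tag{4}$$
Since $DV=\nu\otimes\nabla\rho+\rho D\nu$, we have $|DV|^2=|\nabla\rho|^2+\rho^2|D\nu|^2$, and
$$Y:=DV\,\nu-f\nu=\rho(k-H\nu),\qquad Q:=\operatorname{tr}(DV\,D\nu)=\rho\big(|S|^2+\theta|k|^2\big).$$
In particular,
$$|Y|\le C\rho|D\nu|,\qquad c\rho|D\nu|^2\le Q\le C\rho|D\nu|^2.$$

Any two smooth vector fields satisfy
$$\operatorname{div}(DV\,\nu-\nu\operatorname{div}V)=\operatorname{tr}(DV\,D\nu)-\operatorname{div}V\operatorname{div}\nu.$$
By approximation this holds distributionally for $W^{1,2}_{\rm loc}$ fields. Mollifying the test function, we obtain
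$$-\int Y\cdot\nabla\varphi=\int\varphi\,(Q-fH)\qquad\text{for all }\varphi\in W^{1,2}(G)\cap C_c(G).\tag{5}$$
No derivative of $f$ appears in (5).

## 3. Proof of Theorem 1

Multiply $a,f,b$ by a small constant $c$ and enlarge $\Lambda$ accordingly. By (2), we may then assume
$$\rho(x)\le\tfrac12|x-x_0|\quad\text{whenever }x_0\in\Gamma\text{ and }B_{2|x-x_0|}(x_0)\subset B_4.\tag{6}$$
In particular $\rho<1$ in $B_2$. Also $\|DV\|_{L^2(B_2)}\le C$.

### Step 1. A slowly varying mollification of $1/h$

Fix a probability density $\Psi\in C_c^\infty(B_1)$ and put $\Psi_t=t^{-n}\Psi(\cdot/t)$. For $L\ge1$, $x\in B_2$ and $0<t\le1$, define
$$\kappa(x,t)=\frac1L\int_0^L\Big(\Psi_{te^{-s}}*\frac1h\Big)(x)\,ds,\qquad E(x,t)=\frac1{|B_t|}\int_{B_t}|h(x+z)-h(x)|\,dz.$$
Then $\lambda\le\kappa\le\Lambda$ and $t\partial_t\kappa=L^{-1}(\Psi_t-\Psi_{te^{-L}})*(1/h)$. The differentiated kernels have integral zero, so
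$$t|\partial_t\kappa|\le\frac\Lambda L,\qquad \Big|\kappa-\frac1h\Big|+t|\nabla_x\kappa|+t|\partial_t\kappa|\le C_LE.\tag{7}$$
By the definition of $E$ and Minkowski's inequality,
$$E(x,s)\le2^nE(x,t)\ \text{ for }t/2\le s\le t,\qquad \|E(\cdot,t)\|_{L^q(B_2)}\le t^{1/q}\sigma(t).\tag{8}$$

### Step 2. The main identity

Fix $\tau\in[0,1)$. On $G\cap B_2$ put
$$\rho_\tau=\max(\rho,\tau),\qquad K=\kappa(x,\rho_\tau),\qquad\varepsilon=E(x,\rho_\tau),$$
$$Z=KY+b\nu,\qquad \mathcal D=KQ+(b-Kf)H+Y\cdot\nabla K.$$
Extend $Z$ and $\mathcal D$ by zero outside $G$. Then $\|Z\|_{L^2(B_2)}\le C$.

Let $\varphi\in W^{1,2}\cap C_c(G\cap B_2)$. Apply (5) to $K\varphi$. Also use $\int b\operatorname{div}(\varphi\nu)=-\int\varphi\,\nu\cdot dDb$, which follows by mollifying the continuous $W^{1,2}$ field $\varphi\nu$. Together these give
$$-\int Z\cdot\nabla\varphi=\int\varphi\,\mathcal D+\int\varphi\,\nu\cdot dDb.\tag{9}$$

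By (7), $|b-Kf|=f|1/h-K|\le C_L\varepsilon$. By (4), $|\nabla\rho|\le\Lambda+C\rho|D\nu|$. Using both bounds for $\partial_t\kappa$ in (7), we get
$$|\nabla K|\le C_L\frac\varepsilon\rho+\frac CL|D\nu|,\qquad |\mathcal D-KQ|\le C_L\,\varepsilon|D\nu|+\frac CL\rho|D\nu|^2,$$
with $C$ independent of $L$. Fix $L$ large. Young's inequality gives
$$c\rho|D\nu|^2-C\frac{\varepsilon^2}\rho\le\mathcal D\le C\rho|D\nu|^2+C\frac{\varepsilon^2}\rho.\tag{10}$$
Moreover, by (4) and $\rho H=f-\partial_\nu\rho$,
$$Z\cdot\nabla\rho=K\theta\rho^2|k|^2+K(\partial_\nu\rho)^2+(b-Kf)\partial_\nu\rho\ \ge\ c(\partial_\nu\rho)^2-C\varepsilon^2.\tag{11}$$

Let $\eta\in C_c^\infty(B_2)$, $0<t<1$ and $\psi_t=\min(\rho/t,1)$. In (9) take $\varphi=\eta(\psi_t-\delta)_+$ and let $\delta\downarrow0$. Dominated convergence applies, because $Z,\nabla\rho\in L^2$ and $\rho|\mathcal D|\le C(1+|DV|^2)$. We obtain
$$\frac1t\int_{\{0<\rho<t\}}\eta\,Z\cdot\nabla\rho+\int\eta\psi_t\mathcal D+\int_G\eta\psi_t\,\nu\cdot dDb=-\int\psi_tZ\cdot\nabla\eta.\tag{12}$$

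### Step 3. A discrete Gronwall inequality

Fix $0\le\eta\le1$ with $\eta=1$ on $B_{3/2}$. Put
$$m(t)=\int_{\{0<\rho<t\}}\eta,\qquad P=1+|Db|(B_2).$$
Since $\partial_\nu\rho+\rho H=f\ge\lambda$, inequalities (10) and (11) imply
$$Z\cdot\nabla\rho+\rho\mathcal D\ge c-C\varepsilon^2\quad\text{a.e. in }G\cap B_2.$$
Use this on $\{0<\rho<t\}$, and use (10) on $\{\rho\ge t\}$. Then (12) with $\tau=t$ yields
$$\frac{m(t)}t+\int_{\{\rho\ge t\}}\eta\rho|D\nu|^2\le CP+C\int_G\eta\,\frac{E(x,\rho_t)^2}{\rho_t}.\tag{13}$$

Let $t_i=2^{-i}$ and $M_i=m(t_i)/t_i$. By (8) and Hölder's inequality,
$$\frac1{t_i}\int_{\{0<\rho<t_i\}}\eta\,E(x,t_i)^2\le\sigma(t_i)^2M_i^{1-2/q}\le\sigma(t_i)^2(1+M_i).\tag{14}$$
Take $t=t_j$ with $j\ge1$ in (13), and split the last integral over the sets $\{t_{i+1}\le\rho_t<t_i\}$, $0\le i<j$. By (8) and (14),
$$1+M_j+\int_{\{\rho\ge t_j\}}\eta\rho|D\nu|^2\le CP+C\sum_{i<j}\sigma(t_i)^2(1+M_i).\tag{15}$$
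Since $M_0\le C$, induction gives
$$1+M_j\le CP\prod_{i<j}\big(1+C\sigma(t_i)^2\big).$$
We have $\sigma(1)\le C$. Since $s^{1/q}\sigma(s)$ is nondecreasing, also $\sigma(t_i)^2\le C\int_{t_i}^{2t_i}\sigma^2ds/s$ for $i\ge1$. Hence
$$\big|\{0<\rho<t\}\cap B_{3/2}\big|\le m(t)\le CP\,t\exp\Big(C\int_t^1\sigma(s)^2\frac{ds}s\Big).\tag{16}$$

### Step 4. Covering

Let $x_1,\dots,x_N$ be a maximal $t$-separated subset of $\Gamma\cap B_1$. The balls $B_{t/2}(x_i)$ are disjoint, and $\rho<t$ on them by (6). So (3) gives $cNt^n\le m(t)$. The $t$-neighbourhood of $\Gamma\cap B_1$ is covered by the balls $B_{2t}(x_i)$, so its measure is at most $Cm(t)$. The theorem follows from (16). The same covering bounds $\mathcal H^{n-1}(\Gamma\cap B_1)$ when $\int_0^1\sigma^2ds/s<\infty$. ∎

## 4. Proof of Theorem 2

The statement is local. We work in $B_1$, in the setting of Section 3, with $\int_0^1\sigma^2ds/s<\infty$. Then $|\Gamma\cap B_1|=0$ and the $M_j$ are bounded. From (8), (14) and (15),
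$$\int_{G\cap B_1}\Big(\rho|D\nu|^2+\frac{E(x,\rho)^2}\rho\Big)<\infty.\tag{17}$$

### Step 1. A positive measure

Take $\tau=0$ in the definitions of $Z$ and $\mathcal D$. By (10) and (17), $\mathcal D\in L^1(B_1)$. Define the distribution
$$\mu=\operatorname{div}Z-\mathcal D-(\nu\cdot Db)\llcorner G\quad\text{in }B_1.$$
For $0\le\eta\in C_c^\infty(B_1)$, formulas (12), (11) and (17) give
$$\langle\mu,\eta\rangle=\lim_{t\to0}\frac1t\int_{\{0<\rho<t\}}\eta\,Z\cdot\nabla\rho\ \ge\ -C\lim_{t\to0}\int_{\{0<\rho<t\}}\eta\frac{\varepsilon^2}\rho=0.$$
So $\mu$ is a nonnegative Radon measure.

### Step 2. Good points

If $q<\infty$, set
$$T(x)=\int_{B_1}|h(x+z)-h(x)|^q\,|z|^{-n-1}\,dz.$$
The function $\sigma$ is bounded, so $\int_{B_1}T\le C\int_0^1\sigma^qds/s<\infty$. If $q=\infty$, then $h$ is continuous and we set $T=0$. The finite measure
$$\pi=\big(\rho|D\nu|^2\chi_G+|\mathcal D|+T\big)\,dx+|Db|\llcorner G$$
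on $B_1$ does not charge $\Gamma$. By the density theorem [AFP, Theorem 2.56],
$$r^{1-n}\pi(B_r(x_0))\to0\quad\text{as }r\to0\tag{18}$$
for $\mathcal H^{n-1}$-a.e. $x_0\in\Gamma\cap B_1$.

The jump set $J_b$ is countably rectifiable, and $b$ has an approximate limit at $\mathcal H^{n-1}$-a.e. point outside $J_b$ [AFP, Theorem 3.78]. Let $\Gamma'$ be the set of $x_0\in\Gamma\cap B_1$ where (18) holds and $b$ has an approximate limit $\bar b$. It suffices to treat $\Gamma'$.

### Step 3. Blow-ups at $x_0\in\Gamma'$

A subscript $r$ now denotes the quantities associated with $V_r$, and $Z_r(x)=Z(x_0+rx)$. For $q<\infty$,
$$r^{-2n}\iint_{B_r(x_0)^2}|h(x)-h(x')|^q\,dx\,dx'\le Cr^{1-n}\int_{B_r(x_0)}T\to0.$$
So, for any $q$, every sequence $r\to0$ has a subsequence along which $V_r\to W$ locally uniformly, and $b_r\to\bar b$, $f_r\to\bar f$ in $L^2_{\rm loc}$, with $\bar f$ constant.

By (18), $\int_{B_R\cap G_r}\rho_r|D\nu_r|^2\to0$ for every $R$. Since $\rho_r\le CR$ on $B_R$, also $\rho_r|D\nu_r|\chi_{G_r}\to0$ in $L^2_{\rm loc}$.

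Let $U$ be a component of $\{W\ne0\}$. These limits show that $W/|W|$ is a constant vector $e$ on $U$. By (4), $\nabla|W|=\bar fe$ on $U$, so $|W|=\bar f(x\cdot e-s)$ there for some $s$. Since $W=0$ on $\partial U$, the set $U$ is the whole half-space $\{x\cdot e>s\}$.

Thus $\{W\ne0\}$ consists of at most two disjoint half-spaces. By (3), the origin lies on the boundary of one of them. Hence, for some $e$ and some $s\in[0,\infty]$,
$$W=\bar f\big[(x\cdot e)_+-(-x\cdot e-s)_+\big]e.$$

If $\varphi\ge0$ is a test function supported in the interior of $\{W=0\}$, then
$$\lambda\int_{G_r}\varphi\le-\int V_r\cdot\nabla\varphi\to0.$$
Also $Y_r\chi_{G_r}\to0$ in $L^2_{\rm loc}$. Therefore
$$Z_r\to\bar b\,\big(\chi_{\{x\cdot e>0\}}-\chi_{\{x\cdot e<-s\}}\big)e\quad\text{in }L^1_{\rm loc}.$$
Take divergences and use (18). Since the measures are nonnegative, we get weak-$*$ convergence:
$$r^{1-n}\mu(x_0+r\,\cdot)\ \rightharpoonup\ \bar b\,\big(\mathcal H^{n-1}\llcorner\{x\cdot e=0\}+\mathcal H^{n-1}\llcorner\{x\cdot e=-s\}\big).\tag{19}$$

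### Step 4. The density of $\mu$ exists

Put $\Theta(r)=\mu(B_r(x_0))/(\bar b\,\omega_{n-1}r^{n-1})$, where $\omega_{n-1}$ is the volume of the unit ball of $\mathbb R^{n-1}$. Along the subsequences above,
$$\Theta(rR)\to\Theta_s(R):=1+(1-s^2/R^2)_+^{(n-1)/2},$$
locally uniformly in $R>0$. In particular $1\le\liminf\Theta\le\limsup\Theta\le2$ as $r\to0$.

Suppose $\liminf\Theta<\vartheta<\limsup\Theta$. Each $\Theta_s$ is nondecreasing and takes the value $\vartheta\in(1,2)$ at most once. So $\Theta_s(1)\le\vartheta\le\Theta_s(R)$ is impossible for $R\le1/2$. By compactness, for all small $r$,
$$\Theta(r)\le\vartheta\quad\Longrightarrow\quad\Theta\le\vartheta\ \text{ on }[r/4,r/2].$$
Iterating gives $\limsup\Theta\le\vartheta$, a contradiction.

Hence $\Theta(r)$ converges, and every limit $\Theta_s$ is the same constant. So either $s=\infty$ for all blow-ups, or $s=0$ for all blow-ups. This is the stated alternative.

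Thus $\mu$ has a positive finite $(n-1)$-density at every point of $\Gamma'$. By differentiation of measures, so does $\mu\llcorner\Gamma'$ at $\mu$-a.e. point of $\Gamma'$. Preiss's theorem [Pr] states that a measure with this property is rectifiable. The density is at least $\lambda$, so $\mathcal H^{n-1}\llcorner\Gamma'\le C\mu$ by [AFP, Theorem 2.56]. Hence $\Gamma'$ is countably rectifiable.

Finally, at a.e. point of $\Gamma'$ the rectifiable measure $\mu\llcorner\Gamma'$ has a unique tangent plane and has the same blow-ups as $\mu$. By (19), this determines $\pm e$. ∎

## 5. Proof of Theorem 3

The last assertion of the theorem follows from Theorem 2 with $b=1$. It remains to study a point of $\mathrm{Reg}$. Constants may now depend on $\alpha$.

After translating, rotating and rescaling, we may assume that $\Omega=B_8$, $0\in\Gamma$, and
$$[f]_{C^{0,\alpha}(B_8)}\le1,\qquad|V-\rho e_n|\le\epsilon\ \text{ in }B_8,\tag{20}$$
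with $\epsilon$ as small as we wish. Put $d(x)=\operatorname{dist}(x,\Gamma)$. By (2), $\rho\le Cd$ in $B_1$.

For a constant vector $e$, differentiating $\operatorname{div}V=f$ in $G$ gives
$$\operatorname{div}(\mathcal A\nabla\partial_eu)=\operatorname{div}(fe),\qquad\mathcal A=\frac\rho{|\nabla u|}\big(\Pi+\theta\,\nu\otimes\nu\big).\tag{21}$$

**Lemma 6.** *There is $\delta_*>0$ with the following property. If $x\in B_1\cap\{u>0\}$, $d=d(x)$, and $|V-\rho e_n|\le\delta_*d$ in $B_{3d}(x)$, then $\rho(x)\ge\lambda d/2$.*

*Proof.* Otherwise, take counterexamples with $\delta_*\to0$ and rescale by $r=2d$ around a nearest free boundary point. By (1) and (2), along a subsequence $a_r\to\bar a$ locally uniformly, $u_r\to\bar u$ in $C^1(B_1)$, and $V_r\to W$. The rescaled points converge to some $\bar x$ with $|\bar x|=1/2$ and $|W(\bar x)|\le\lambda/4$.

We have $W=|W|e_n$, so $\bar u$ depends only on $x_n$. The same is then true of $|W|=\bar a(|\nabla\bar u|)$. In $B_{1/2}(\bar x)$ we have $\partial_n|W|=\operatorname{div}W\ge\lambda$. Since $|W|\ge0$, this gives $|W(\bar x)|\ge\lambda/2$, a contradiction. ∎

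Put $C_1=\max(2\Lambda,4/\delta_*)$. The next lemma carries a sign condition from $\{\rho\ge t\}$ to the next dyadic layer. It uses (16), which shows that this layer is thin.

**Lemma 7.** *There are $\gamma,C_2>0$ with the following property. Let $x\in B_1$ satisfy $t/2\le\rho(x)<t$ and $d(x)\le2C_1t$. Let $L\ge2C_1$ with $Lt\le1/2$, let $|e|\le2$, and let $M>0$. Suppose that $e\cdot\nu\le M$ in $G\cap B_{Lt}(x)$, and that $e\cdot\nu\le0$ in $\{\rho\ge t\}\cap B_{Lt}(x)$. Then*
$$e\cdot\nu(x)\le C_2\big(ML^{-\gamma}+L^3t^\alpha\big).$$

*Proof.* Put $R=Lt$, $B=B_R(x)$ and $g_0=a^{-1}(t)$. For $0<\vartheta<1$ let
$$v=(\partial_eu/g_0-\vartheta M)_+.$$
On $B\cap\{v>0\}$ the hypotheses give $\vartheta g_0<|\nabla u|<g_0$ and $v\le M$. The ball $B$ lies in a ball of radius $2R$ centred on $\Gamma$. So the rescaled form of (16), with $b=1$ and $q=\infty$, gives
$$|B\cap\{v>0\}|\le|B\cap\{0<\rho<t\}|\le C|B|/L.$$

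By (21), $\partial_eu/g_0$ solves an equation with matrix $(g_0/t)\mathcal A$ and right-hand side $\operatorname{div}F$, where $F=(f-f(x))e/t$. On $B$ we have $|F|\le2R^\alpha/t$. On $B\cap\{v>0\}$ the eigenvalues of the matrix lie in $[c\vartheta^{a_1},C\vartheta^{-1}]$.

For $l\ge0$ and $\zeta\in C_c^\infty(B)$, the function $\zeta^2(v-l)_+$ has compact support in $G$. Testing with it gives
$$\int\zeta^2|\nabla(v-l)_+|^2\le\mathcal K^2\Big(\int(v-l)_+^2|\nabla\zeta|^2+\|F\|_\infty^2\int_{\{v>l\}}\zeta^2\Big),\qquad\mathcal K=C\vartheta^{-1-a_1}.$$
De Giorgi's standard iteration turns these inequalities into
$$v(x)\le C\mathcal K^{n/2}\Big[\Big(\frac1{|B|}\int_Bv^2\Big)^{1/2}+R\|F\|_\infty\Big]\le C\vartheta^{-N}\big(ML^{-1/2}+L^2t^\alpha\big),$$
where $N=n(1+a_1)/2$. Choose $\gamma=1/(2N+2)$ and $\vartheta=L^{-\gamma}$. Since $g_0\le C|\nabla u(x)|$, we have $e\cdot\nu(x)\le C(v(x)+\vartheta M)$, and the lemma follows. ∎

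### Step 1. The free boundary is Lipschitz

Fix a small constant $\ell>0$, and then a small $t_0$. Put
$$t_j=2^{-j}t_0,\qquad L_j=t_j^{-\alpha/4},\qquad\delta_j=C_2\big(2L_j^{-\gamma}+L_j^3t_j^\alpha\big),$$
$$r_0=1,\quad r_{j+1}=r_j-L_jt_j,\qquad\ell_0=\ell,\quad\ell_{j+1}=\ell_j+2\delta_j.$$
If $t_0$ is small enough, then for all $j$ we have $r_j\ge1/2$, $\ell_j\le2\ell$, $\delta_j\le\ell/4$ and $L_j\ge6C_1$. We claim that for $x\in B_{r_j}\cap\{u>0\}$:

* **(a$_j$)** if $\rho(x)\ge t_j$, then $|\nu_i(x)|\le\ell_j\nu_n(x)$ for all $i<n$;
* **(b$_j$)** if $\rho(x)<t_j$, then $d(x)\le2C_1t_j$.

For $j=0$, both statements follow from (20) and Lemma 6 when $\epsilon$ is small.

Assume them for $j$. Let $x\in B_{r_{j+1}}\cap\{u>0\}$ with $\rho(x)<t_j$, and put $d=d(x)$. By (b$_j$), $B_{3d}(x)\subset B_{r_j}$. By (a$_j$),
$$|V-\rho e_n|\le C\ell d+2t_j\quad\text{in }B_{3d}(x).$$
If $d>C_1t_j$, the right side is at most $\delta_*d$, because $\ell$ is small. Lemma 6 then gives $d\le C_1\rho(x)<C_1t_j$, a contradiction. So $d\le C_1t_j$, which proves (b$_{j+1}$).

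If also $\rho(x)\ge t_{j+1}$, apply Lemma 7 with $e=\pm e_i-\ell_je_n$ and $M=2$. It gives $|\nu_i|\le\ell_j\nu_n+\delta_j$ at $x$ for all $i<n$. This forces both $|\nu_n|\ge1/2$ and $\nu_n\ge-1/4$, so $\nu_n\ge1/2$. Hence $|\nu_i|\le\ell_{j+1}\nu_n$, which proves (a$_{j+1}$).

Letting $j\to\infty$, we find that in $B_{1/2}$ we have $G=\{u>0\}$, and there $|\nu_i|\le2\ell\nu_n$ and $\nu_n\ge1/2$. So $u$ is nondecreasing in every direction within $\pi/4$ of $e_n$. Consequently, in $B_{1/8}$ the set $G$ is the epigraph $\{x_n>\phi(x')\}$ of a 1-Lipschitz function $\phi$. Applying Lemma 6 once more,
$$d/C_1\le\rho\le Cd\quad\text{in }G\cap B_{1/8}.\tag{22}$$

### Step 2. A decay estimate

Let $w=\pm\nu_i/\nu_n$ with $i<n$, so that $|w|\le2\ell$.

*Claim.* There is $L_*$ with the following property. Let $x\in G$, $B=B_{L_*t}(x)\subset B_{1/8}$, $s\ge-1$ and $M>0$. If $w\le s+M$ on $B\cap G$ and $w\le s$ on $B\cap\{\rho\ge t\}$, then
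$$w(x)\le s+M/2+Ct^\alpha.\tag{23}$$

To prove this, redefine $t_j=2^{-j}t$ and $L_j=2^{j\alpha/4}L$, where $L\ge2C_1$ is so large that $2C_2\sum_jL_j^{-\gamma}\le1/2$. Put $L_*=1+\sum_j2^{-j}L_j$, and define
$$R_0=L_*t,\quad R_{j+1}=R_j-L_jt_j,\qquad s_0=s,\quad s_{j+1}=s_j+2C_2\big(ML_j^{-\gamma}+L_j^3t_j^\alpha\big).$$
We show by induction that $w\le s_j$ on $B_{R_j}(x)\cap\{\rho\ge t_j\}$. The inductive step is trivial if $s_j\ge1$. Otherwise it is Lemma 7 with $e=\pm e_i-s_je_n$, for which $e\cdot\nu=(w-s_j)\nu_n$. The distance hypothesis of that lemma holds by (22). Letting $j\to\infty$ gives (23).

### Step 3. Decay of oscillation

Let $x_0\in\Gamma$ and $B_{8r}(x_0)\subset B_{1/16}$. Let $s^*$ and $O$ be the supremum and the oscillation of $w$ on $G\cap B_{8r}(x_0)$. We may assume $O>0$. Choose the sign of $w$ so that $w(x_0+re_n)\le s^*-O/2$.

The function $(s^*-w)\partial_nu$ is a directional derivative of $u$, so it solves (21), and it is nonnegative in $G\cap B_{8r}(x_0)$. Let $y\in G\cap B_{4r}(x_0)$. On $B_{d(y)/2}(y)$, (22) shows that $\partial_nu$ is comparable to $a^{-1}(d(y))$, and that (21) is uniformly elliptic after division by a constant. Moser's Harnack inequality [GT, Theorems 8.17 and 8.18] therefore shows that $\xi=s^*-w+r^\alpha$ satisfies
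$$\sup_{B_{d(y)/8}(y)}\xi\le C\inf_{B_{d(y)/8}(y)}\xi.$$

Let $0<\tau<1/2$. Because $G$ is a Lipschitz epigraph, each $y\in B_r(x_0)$ with $\rho(y)\ge\tau r$ is joined to $x_0+re_n$ by a chain of at most $C\log(1/\tau)$ such balls. One can follow the polygon through $y+3re_n$ and $x_0+3re_n$. Hence, for some constants $N'$ and $c\le1$,
$$w\le s:=s^*-c\tau^{N'}O+r^\alpha\quad\text{on }B_r(x_0)\cap\{\rho\ge\tau r\}.$$
Also $s\ge-1$, and $w\le s+O$ on $G\cap B_r(x_0)$.

Now apply (23) with $t=\tau r$ a total of $J=\lfloor1/(2L_*\tau)\rfloor$ times, reducing the radius by $L_*t$ each time. This gives
$$w\le s^*-\big(c\tau^{N'}-2^{-J}\big)O+Cr^\alpha\quad\text{on }G\cap B_{r/2}(x_0).$$
Fix $\tau$ so small that $2^{-J}\le c\tau^{N'}/2$. Then, for some $c'>0$,
$$\operatorname*{osc}_{G\cap B_{r/2}(x_0)}w\le(1-c')\operatorname*{osc}_{G\cap B_{8r}(x_0)}w+Cr^\alpha.$$
Iterating, $\operatorname{osc}_{G\cap B_r(x_0)}w\le Cr^\beta$ for all $x_0\in\Gamma$ near $0$ and all small $r$.

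Near $0$, the level sets $\{u=\delta\}$ are $C^1$ graphs with partial derivatives $-\nu_i/\nu_n$. They converge uniformly to the graph of $\phi$ as $\delta\downarrow0$. Hence $\nabla\phi$ has oscillation at most $Cr^\beta$ on balls of radius $r$, that is, $\phi\in C^{1,\beta}$.

Finally, at every $x_0\in\Gamma$ near $0$, the field $\nu$ tends to the inner unit normal $e$ of $G$. So any blow-up at $x_0$ has the form $|W|e$, vanishes on $\{x\cdot e\le0\}$, and has divergence $f(x_0)$ on $\{x\cdot e>0\}$. It is therefore one-sided, and $\mathrm{Reg}$ is relatively open. ∎

## 6. Proof of Theorem 4

It suffices to treat $n=2$. For $n>2$, extend the example independently of the other variables. Rectifiability or local finiteness of the product would pass to almost every planar slice.

### Step 1. The domain

For small $\delta>0$, define on the unit disc
$$g(z)=\delta\sum_{j\ge1}\omega(4^{-j})z^{2^j},\qquad\Phi'=e^g,\qquad y=1-|z|.$$
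The hypotheses on $\omega$ give $\omega(4^{-j})\le\omega(y^2)\max\big(1,(2^jy)^{-1/2}\big)$. Hence, for $l=1,2,3$,
$$y^l|g^{(l)}(z)|\le C\delta\sum_j\omega(4^{-j})(2^jy)^le^{-2^jy}\le C\delta\,\omega(y^2).\tag{24}$$
For small $\delta$ we get $(1-|z|^2)|\Phi''/\Phi'|\le1/2$, and by integration $y^{1/2}\le|\Phi'|\le y^{-1/2}$. By Becker's criterion [Be], $\Phi$ maps the disc conformally onto a bounded domain $U$ whose boundary is a quasicircle.

### Step 2. The boundary is purely unrectifiable

We have $\sum_j\omega(4^{-j})^2=\infty$. A lacunary series whose coefficients are not square summable has finite radial limits almost nowhere [Zy, Chapter V, §6]. So $\Phi'$ has a finite nonzero radial limit almost nowhere.

By McMillan's twist theorem, almost every point of $\partial U$ with respect to harmonic measure is then a twist point. Twist points are not vertices of interior cones. On the set of such vertices, harmonic measure and $\mathcal H^1$ are mutually absolutely continuous. These facts are in [GM, Chapter VI]. Hence $\partial U$ has a tangent only on an $\mathcal H^1$-null set.

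Suppose that $\partial U$ meets a $C^1$ arc in a set of positive length, and let $x$ be a density point of this set. On each side of $x$ along the arc, choose points $x_j\to x$ of the set with $|x_j-x_{j+1}|=o(|x_j-x|)$. By Ahlfors's three-point condition, $x_j$ and $x_{j+1}$ are joined by a subarc of $\partial U$ of diameter $o(|x_j-x|)$. The two resulting chains of subarcs are eventually disjoint, so they cover the two sides of $x$ in $\partial U$. Thus $\partial U$ has a tangent at every such $x$, a contradiction.

So $\partial U$ is purely unrectifiable. In particular, every subarc has infinite $\mathcal H^1$ measure.

### Step 3. The solution

Let $d=\operatorname{dist}(\cdot,\mathbb R^2\setminus U)$, and define $R$ on $U$ by
$$R(\Phi(z))=\tfrac12(1-|z|^2)|\Phi'(z)|.$$
By Koebe's theorem, $R$ is comparable to $d$. In particular $d\ge y^2$ near $\partial U$. With $w=\Phi(z)$,
$$2\partial_wR=e^{-i\operatorname{Im}g}\big(-\bar z+\tfrac12(1-|z|^2)g'\big).$$
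Differentiate this twice and use (24). Since $\omega(y^2)\ge\omega(1)y^{1/2}$, we get near $\partial U$
$$\big||\nabla R|-1\big|+d|D^2R|+d^2|D^3R|\le C\big(y+\delta\omega(y^2)\big)\le C\delta\,\omega(d).\tag{25}$$

Work in a small ball $B$ centred on $\partial U$, and let $p'=p/(p-1)$. In $U$ put
$$u=R^{p'}/p',\qquad f=|\nabla R|^p+R\,\Delta_pR.$$
Outside $U$ put $u=0$ and $f=1$. Then $u\in C^1(B)$, and $V=R|\nabla R|^{p-2}\nabla R\,\chi_U$ is Lipschitz by (25). Hence $\operatorname{div}V=f\chi_{\{u>0\}}$. Also by (25),
$$|f-1|+d|\nabla f|\le C\delta\,\omega(d)\quad\text{in }U\cap B.$$
For small $\delta$ we have $1/2\le f\le2$. By convexity of the energy, $u$ is a solution, and $\Gamma=\partial U\cap B$.

Let $x,x'\in B$ with $d(x)\ge d(x')$ and $d(x)>0$. Treating the cases $|x-x'|\le d(x)/2$ and $|x-x'|>d(x)/2$ separately gives
$$|f(x)-f(x')|\le C\delta\,\omega(d(x))\min\Big(1,\frac{|x-x'|}{d(x)}\Big)\le C\delta\,\omega(|x-x'|).\tag{26}$$
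For small $\delta$ this is the required modulus.

### Step 4. Sobolev regularity

Choose $\omega(t)=\big(\log\frac1t\,\log\log\frac1t\big)^{-1/2}$ for small $t$, and constant for larger $t$. This satisfies the hypotheses. After shrinking $B$, Theorem 1 with $b=1$ and exponent $\infty$ gives
$$|B\cap\{0<d<t\}|\lesssim t\,\big(\log\log\tfrac1t\big)^C\quad\text{for small }t.$$
By the first inequality in (26),
$$\iint_{B\times B}\frac{|f(x)-f(x')|^q}{|x-x'|^{2+sq}}\,dx\,dx'\lesssim\int_{B\cap U}\frac{\omega(d)^q}{d^{sq}}\lesssim\sum_{j\ge2}2^{-j(1-sq)}j^{-q/2}(\log j)^C.$$
The sum is finite if $sq<1$, or if $sq=1$ and $q>2$. ∎
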